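\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{On the location of the complexity peak of random $k$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Backtracking solvers are observed to work hardest on random $k$-SAT
formulas whose ratio $m/n$ of clauses to variables is at the
satisfiability threshold $\alpha_k$. This ``easy-hard-easy'' pattern is
what first drew attention to the threshold. The existence, value and
width of the threshold are now known, but its coincidence with the peak
in running time has rested on experiments and heuristics. We prove it for
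every sufficiently large fixed $k$, for the DPLL algorithm with unit
propagation and a fixed variable order. The median number of recursive
calls is largest when $m=\alpha_kn+o(n)$, and it is exponentially smaller
at every other ratio. Its logarithm has a corner at the threshold,
falling at a linear rate on each side. The proof compares two rates of
exchange between clauses and branching decisions, one for satisfiability
and one for the size of the search tree.
\end{abstract}

\section{Introduction}

Let $F_{n,m}$ be the conjunction of $m$ independent uniformly random
clauses, each containing $k$ literals on distinct variables from
$x_1,\dots,x_n$. For each $k\ge3$ there is a constant $\alpha_k$ such
that, when $m/n\to\alpha$, the formula is satisfiable with high
probability (w.h.p.) if $\alpha<\alpha_k$, and unsatisfiable w.h.p.\ if
$\alpha>\alpha_k$. Ding, Sly and Sun \cite{DSS} proved this for large
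$k$. Carenini \cite{Car} proved it for all $k$, and another proof is in
\cite{OAI1,Gam}. Achlioptas and Vorobyev \cite{AV} determined $\alpha_k$
for every $k$. Wilson \cite{Wil} showed that the transition takes at
least order $\sqrt n$ clauses, and this order is now known to be correct
\cite{OAI2}.

Much of the interest in this transition comes from an observation about
algorithms. Cheeseman, Kanefsky and Taylor \cite{CKT} proposed that hard
instances of NP-complete problems gather at phase transitions. Mitchell,
Selman and Levesque \cite{MSL} found that the median cost of backtracking
on random $3$-SAT rises and then falls with $m/n$, with its peak where
about half the formulas are satisfiable. Selman and Kirkpatrick \cite{SK}
studied the scaling of this peak. Wilson \cite{Wil} noted that his method
limits how fast the distribution of the cost can change, for solvers that
begin with the pure literal rule, but he left the median cost unanalyzed.

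We prove here that, for large $k$, the peak is exactly at the threshold.
The solver is the basic DPLL procedure \cite{DLL}, called ordered DLL in
\cite{BKPS}. A call begins with \emph{unit propagation}: while some
clause has one unassigned literal and all its other literals false, that
literal is made true. If a clause is now false the call returns, and if
all clauses are satisfied the solver halts. Otherwise it makes a
\emph{decision}: it takes the unassigned variable of least index, and
calls itself with this variable set to FALSE and then to TRUE. Let $T(F)$
be the number of calls, and let $M_n(m)$ be the least median of
$T(F_{n,m})$. We show that moving the ratio $m/n$ away from $\alpha_k$ by
a small fixed amount $\delta$, in either direction, divides $M_n(m)$ by
$e^{\Theta(\delta n)}$.

\begin{table}[t]
\centering\small
\begin{tabular}{|c||c|c|}
\hline
 & predicted or observed & rigorous\\
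\hline\hline
$\alpha<c\,2^k/k$ & linear cost & no backtracking, with positive probability \cite{CF}\\
\hline
$C\,2^k/k<\alpha<\alpha_k$ & exponential cost & exponential, with positive probability \cite{ABM}\\
\hline
$\alpha>\alpha_k$ & exponential cost & exponential \cite{CS}, rate $O(\alpha^{-1/(k-2)})$ \cite{BKPS}\\
\hline
location of peak & $\alpha_k$ \cite{MSL,SK,CM} & $\alpha_k$ (this article)\\
\hline
\end{tabular}
\caption{The cost of DPLL at ratio $\alpha$. The rigorous column is for large $k$.}
\end{table}

The earlier rigorous results in the table show that the cost is
exponential on both sides of $\alpha_k$, but they do not compare nearby
ratios. The closest earlier work is the heuristic analysis of Cocco and
Monasson \cite{CM} for $k=3$. In their picture the solver, given a
satisfiable formula, descends until the residual formula becomes
unsatisfiable, and its cost is that of refuting this residual. Our proof
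follows their picture. The answer is not forced by general principles,
and experiments show that the shape of the cost curve depends on the
solver \cite{CDASV}.

The difficulty is on the satisfiable side. Removing $\delta n$ clauses
from a formula at the threshold has two opposite effects. There is less
pruning, so the complete search tree grows by a factor
$e^{\Theta(\delta n)}$. There are also more solutions, so the first
$\Theta(\delta n)$ decisions are never revised, and the solver sees only
an $e^{-\Theta(\delta n)}$ fraction of the tree. We must show that the
second effect wins however small $\delta$ is, and an estimate of the cost
with any fixed error in the exponent cannot do this. We instead bound the
two rates directly. For satisfiability, a decision does no more harm than
$30\cdot2^k$ clauses. For the size of the tree, a decision gains a factor
of $2$, while $30\cdot2^k$ clauses are worth a factor of at most
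$e^{0.03}$.

The first of these bounds uses the fact that a new clause destroys
satisfiability exactly when all of its literals are false in every
solution. This fact underlies the interpolation of Bayati, Gamarnik and
Tetali \cite{BGT}. It is also used in \cite{Car,OAI1} to trade a short
clause for a number of full clauses that grows with $n$. We need a
bounded rate of exchange, which we get from a Markov process on ensembles
of formulas under which the probability of satisfiability is a
supermartingale.

\medskip
\textit{Remark:} Each bound on $T$ below holds with probability at least
$3/4$. The result therefore also holds when clauses are chosen without
replacement (this changes the law by $o(1)$ in total variation when
$m=O(n)$), and when each clause is included independently.

\medskip
The result has two limitations. We need $k\ge k_0$, where $k_0$ is a
large absolute constant that we have not tried to reduce, so the case
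$k=3$ of the original experiments remains open. We also locate the peak
to within $o(n)$ clauses, and do not show that it lies inside the window
of width $\sqrt n$.

\section{Proofs of theorems}

\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ with the following property. For each
$k\ge k_0$ there are constants $c,C>0$ such that, uniformly in $m$,
\[
-C\,|m-\alpha_kn|-o(n)\ \le\
\log\frac{M_n(m)}{M_n(\lfloor\alpha_kn\rfloor)}\ \le\
-c\min\{|m-\alpha_kn|,\,n\}+o(n).
\]
\end{theorem}

Throughout, $k$ is fixed and large, $n\to\infty$, and logarithms are
natural. We set
\[
\eps=e^{-33},\qquad \lambda=4k^2(1-\eps/4)^{k-2},\qquad A=k2^k,\qquad
\theta=k^7(6\eps)^{k-8}.
\]
For large $k$, $\lambda$ is as small as we like and $\theta\le64^{-k}$.
The constants in $O(\lambda)$ are absolute.

We use two facts about the threshold. The first is that
$\alpha_k=2^k\log2-O(k)$ \cite{AP}. The second is that the threshold
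theorem holds, with the same $\alpha_k$, when the $k$ literals of each
clause are independent and uniform \cite[\S3]{Gam}. By monotonicity it
then also holds when the number of clauses is Poisson with mean
$\alpha n$.

\medskip
We first describe the search tree in a way that does not depend on the
order of the search. From now on a clause is any finite sequence of
literals, whose entries we call \emph{positions}. It is \emph{proper} if
its variables are distinct. A formula $G$ is a multiset of clauses on an
ordered set of at most $n$ variables. For a partial assignment $\tau$,
the formula $G|\tau$ on the unassigned variables is obtained by deleting
satisfied clauses and false positions. We write $G|\ell$ when $\tau$ just
makes the literal $\ell$ true. The formula $G-x$ is obtained by deleting
the variable $x$ and all clauses that mention it.

Say that $\tau$ is \emph{closed} for a clause if the clause has a true
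position or at least two unassigned positions, and closed for $G$ if it
is closed for every clause of $G$. Say that $\sigma$ is \emph{consistent}
if it has a closed extension. Every literal found by unit propagation
(counting a repeated literal as two positions) is true in every closed
extension. So propagation fails when $\sigma$ is inconsistent, and
otherwise finds the least closed extension $\bar\sigma$.

A \emph{prefix} of length $j$ is an assignment to the first $j$
variables. Let $Z(G)$ be the maximum over $j$ of the number of consistent
prefixes of length $j$. The \emph{complete tree} is the tree that DPLL
would build if it never halted and branched until all variables were
assigned. Its \emph{nodes} are the closed assignments that it reaches,
and $W(G)$ is their number. The nodes are exactly the closures of the
consistent prefixes, and so
\begin{equation}\label{eq:ZWT}
Z\le W\le(n+1)Z,\qquad T\le 2W+1,\qquad
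T\ge W\text{ if $G$ is unsatisfiable.}
\end{equation}
If $\ell$ is a literal of the clause $D$, and $x$ is any variable, the
definition of consistency gives
\begin{equation}\label{eq:mono}
Z(G|\ell)=Z(G\wedge\ell)\le Z(G\wedge D)\le Z(G)\le 2Z(G-x).
\end{equation}
It is convenient to put a floor under $Z$, by setting
\[
Z_0=2^{(1-\eps)n},\qquad \phi(G)=\log\max\{Z(G),Z_0\}\in[0,n].
\]
The relations \eqref{eq:mono} also hold with $e^\phi$ in place of $Z$.

Next we define an ensemble $R(N,u,\rho)$ of residual formulas, for an
integer $N$ and real $u,\rho\ge0$. Take the $2N$ literals on $N$
variables, each with weight $1$, and a symbol $\bot$ with weight $u$,
which stands for a false literal. Each $k$-tuple of symbols containing at
least two literals occurs an independent Poisson number of times, with
mean $\rho$ times the product of its weights. It becomes a clause when
its $\bot$'s are erased. Put $\rho_\alpha=\alpha n/(2n)^k$. Then
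$R(n,0,\rho_\alpha)$ is the Poisson model of ratio $\alpha$, and we write
\[
w(\alpha)=\E\phi(R(n,0,\rho_\alpha)).
\]

The proof of Theorem~\ref{thm:main} uses three lemmas. The first concerns
the first branch of the tree. It combines the method of Chao and Franco
\cite{CF} with Knuth's estimator for the size of a tree \cite{Knu}.

\begin{lemma}\label{lem:descent}
Let $F=F_{n,m}$ with $m/n\to\alpha<2^k$, and let $u\le(1-\eps/4)n$ be a
positive integer. There is an event $\cG$ of probability at least
$1-2\sqrt\lambda$ on which the first branch of the complete tree contains
a node $\tau$ that assigns exactly $u$ variables, and that is reached by
$d\ge(1-\sqrt\lambda)u$ decisions. Moreover:
\begin{enumerate}
\item[(a)] Fix $\alpha^+>\alpha$ and condition on $\cG$. Then $F|\tau$
can be coupled so as to be contained in $R(n-u,u,\rho_{\alpha^+})$ w.h.p.
If $R(n-u,u,\rho_{\alpha^-})$ is unsatisfiable w.h.p.\ for some fixed
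$\alpha^-<\alpha$, then so is $F|\tau$.
\item[(b)] The probability that $\cG$ holds and
$W(F|\tau)>n2^{-d}W(F)$ is at most $1/n$.
\item[(c)] With probability at least $1/3$ we have
$W(F)\ge\frac14\,2^{(1-\sqrt\lambda)u}$.
\end{enumerate}
\end{lemma}

The second lemma says that clauses have little effect on the size of the
tree.

\begin{lemma}\label{lem:tree}
Let $0\le\alpha<2^k$ and let $n$ be large.
\begin{enumerate}
\item[(a)] We have $0\le-w'(\alpha)\le4n$. If $\alpha\ge2^{k-2}$, then
$-w'(\alpha)\le2^{-k}n/1000$.
\item[(b)] We have $w(\alpha)\ge(1-\eps/2)n\log2-o(n)$. If
$m/n\to\alpha$, then $\log Z(F_{n,m})=w(\alpha)+o(n)$ w.h.p.
\item[(c)] If $\delta>0$ and $\alpha+\delta<2^k$, then
$w(\alpha+\delta)\le w(\alpha)-4^{-k}\delta n+o(n)$.
\end{enumerate}
\end{lemma}

The third lemma gives the rate of exchange between decisions and clauses.

\begin{lemma}\label{lem:residual}\leavevmode
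\begin{enumerate}
\item[(a)] Fix $0<t\le1/100$ and $\alpha$ with
$\alpha(1+25t)<\alpha_k$, and let $u=\lfloor tn\rfloor$. Then
$R(n-u,u,\rho_\alpha)$ is satisfiable with probability at least
$1-O(\lambda)-o(1)$.
\item[(b)] Fix $0<\delta\le1/200$. There is an integer
$u=u(n)\in[\delta n/2,2\delta n]$ for which
$R(n-u,u,\rho_{\alpha_k-\delta})$ is unsatisfiable w.h.p.
\item[(c)] If $\alpha<2^k$ and the integer $u\le n/100$ tends to
infinity, then
$\E\phi(R(n-u,u,\rho_\alpha))\ge w(\alpha)-13Au-o(n)$.
\end{enumerate}
\end{lemma}

The lemmas are proved in \S\ref{sec:lemmas}. We now deduce the theorem
from them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $h=w(\alpha_k)$ and $F=F_{n,m}$. By passing to subsequences we may
suppose that $m/n\to\alpha\in[0,\infty]$. It is enough to show that
\begin{equation}\label{eq:goal}
h-C|\alpha-\alpha_k|n-o(n)\le\log M_n(m)\le
h-c\min\{|\alpha-\alpha_k|,1\}n+o(n),
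\end{equation}
since the case $\alpha=\alpha_k$ then gives
$\log M_n(\lfloor\alpha_kn\rfloor)=h+o(n)$.

\smallskip
\emph{Upper bound for $\alpha\ge\alpha_k$.} If $\alpha\le\alpha_k+1$,
then \eqref{eq:ZWT} and Lemma~\ref{lem:tree}(b,c) give
$\log T\le h-4^{-k}(\alpha-\alpha_k)n+o(n)$ w.h.p. Since $Z$ decreases as
clauses are added, the bound at $\alpha_k+1$ holds for all larger
$\alpha$.

\smallskip
\emph{Upper bound for $\alpha<\alpha_k$.} Let
\[
t=\min\Big\{\frac{\alpha_k-\alpha}{30\cdot2^k},\frac1{100}\Big\},
\qquad u=\lfloor tn\rfloor .
\]
Then $\alpha^+(1+25t)<\alpha_k$ for some $\alpha^+>\alpha$. By
Lemma~\ref{lem:descent}(a,b) and Lemma~\ref{lem:residual}(a), with
probability at least $0.9$ the event $\cG$ holds, $F|\tau$ is
satisfiable, and $W(F|\tau)\le n2^{-u/2}W(F)$. The solver then never
backtracks above $\tau$, so $T\le n+1+2W(F|\tau)$.

If $t<1/100$, then $\alpha>\alpha_k-0.3\cdot2^k\ge2^{k-2}$. By
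Lemma~\ref{lem:tree}(a,b), with probability at least $3/4$,
\begin{align*}
\log T&\le w(\alpha)-\tfrac12tn\log2+o(n)\\
&\le h+\Big(\frac1{1000}-\frac{\log2}{60}\Big)2^{-k}(\alpha_k-\alpha)n+o(n)
\le h-\frac{2^{-k}(\alpha_k-\alpha)n}{100}+o(n).
\end{align*}
If $t=1/100$, we use $W(F|\tau)\le2^{n-u+1}$. This gives
$\log T\le0.99\,n\log2+o(n)$, whereas $h\ge(1-\eps)n\log2$.

\smallskip
\emph{Lower bound.} Let $\delta_0=\eps/(1200A)$. Since $T\ge1$ and
$h\le n$, by taking $C\ge1/\delta_0$ we may assume that
$|\alpha-\alpha_k|<\delta_0$. If $\alpha>\alpha_k$, then $F$ is
unsatisfiable w.h.p., and the bound follows from \eqref{eq:ZWT} and
Lemma~\ref{lem:tree}(a,b).

Suppose that $\alpha\le\alpha_k$. Fix $\delta$ with
$\alpha_k-\alpha<\delta<\delta_0$, take $u$ from
Lemma~\ref{lem:residual}(b), and condition on $\cG$. By
Lemma~\ref{lem:descent}(a), $F|\tau$ is unsatisfiable w.h.p., in which
case $T\ge Z(F|\tau)$. Let $Y=w(\alpha)-\phi(F|\tau)$.
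Lemma~\ref{lem:descent}(a) with $\alpha^+=\alpha+\delta$, together with
Lemma~\ref{lem:residual}(c) and Lemma~\ref{lem:tree}(a), gives
\[
\E Y\le4\delta n+26A\delta n+o(n).
\]
Also $|Y|\le n$, and $Y\ge-o(n)$ w.h.p.\ because $W(F|\tau)\le W(F)$.
Hence $\E\max\{Y,0\}\le28A\delta n$, and $Y\le280A\delta n$ with
conditional probability at least $0.9$. Since $280A\delta<\eps/4$,
Lemma~\ref{lem:tree}(b) shows that $\phi(F|\tau)$ is then above its
floor, and so equals $\log Z(F|\tau)$. As $w(\alpha)\ge h$, we have
$\log T\ge h-280A\delta n$ with unconditional probability at least $3/4$.
Letting $\delta$ decrease to $\alpha_k-\alpha$ completes the proof of
\eqref{eq:goal}.
\end{proof}

The upper bound in the theorem locates the peak.

\begin{corollary}
Let $k\ge k_0$, and let $m^*(n)$ be any number of clauses that maximizes
the median cost $M_n(m)$ of DPLL. Then $m^*(n)/n\to\alpha_k$.
\end{corollary}

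\section{Proofs of lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
The law of $F$ is invariant under negating variables. So we may suppose
that the value tried first for each variable is an independent fair coin.
Follow the first branch one variable at a time, for $u$ steps. At each
step, satisfy the first unit clause if there is one, and otherwise make a
decision. Continue even if a clause becomes false. Reveal a clause as
soon as $k-1$ of its literals are false. Given the history, the
unrevealed clauses are independent and uniform among the proper
$k$-tuples with at most $k-2$ false literals.

There are at least $(2n)^k/2$ such tuples, and at most
$k^2\cdot2n\cdot i^{k-2}$ of them would be revealed at step $i+1$. So the
number $\xi_{i+1}$ of clauses revealed at this step is conditionally
binomial, with mean at most $4k^2(i/n)^{k-2}\le\lambda$. The number $Q_i$
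of unit clauses after step $i$ satisfies
$Q_{i+1}\le\max\{Q_i-1,0\}+\xi_{i+1}$, and therefore
\[
\E2^{Q_{i+1}}\le e^\lambda\,(\E2^{Q_i}+1)/2 .
\]
By induction $\E2^{Q_i}\le1+3\lambda$, and so $\E Q_i\le3\lambda$.

A clause can become false only if two complementary unit clauses are
present at once. Given its other literals, the non-false literal of a
newly revealed clause is uniform on a set of at least $n$ literals. So
the expected number of complementary pairs created in one step is at most
$(\lambda\E Q_i+\lambda^2)/n\le4\lambda^2/n$. The number of steps that
are not decisions is at most $\sum_i\xi_i$, which has mean at most
$\lambda u$. Let $\cG$ be the event that no clause becomes false, that
$Q_u=0$, and that at most $\sqrt\lambda\,u$ steps are not decisions. It
fails with probability at most
$4\lambda^2+3\lambda+\sqrt\lambda\le2\sqrt\lambda$. On $\cG$ the
assignment $\tau$ after step $u$ is a node on the first branch.

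For (a), note that the fraction $p_i$ of proper tuples with at most $k-2$
false literals after step $i$ is not random. So the number of clauses
still unrevealed at the end is binomial with parameters $m$ and $p_u$.
Let $\Pi^\pm$ be Poisson processes, with intensity $\rho_{\alpha^\pm}$ on
each $k$-tuple of literals that has at most $k-2$ positions false under
$\tau$. Whatever the history, $\Pi^\pm|\tau$ has the law
$R(n-u,u,\rho_{\alpha^\pm})$. The number of proper tuples in $\Pi^\pm$ is
Poisson with mean $(1+o(1))\alpha^\pm np_u$. We can therefore couple so
that w.h.p.\ the unrevealed clauses contain the proper part of $\Pi^-$
and are contained in $\Pi^+$. On $\cG$ all revealed clauses are satisfied
by $\tau$, so this proves the first claim. With probability bounded away
from $0$, independently of its proper part, $\Pi^-$ has no improper
tuple. So if $\Pi^-|\tau$ is unsatisfiable w.h.p., the same is true of
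its proper part, which proves the second claim.

Given $F$, a node at depth $d$ lies on the first branch with probability
$2^{-d}$. The nodes that assign exactly $u$ variables have disjoint
subtrees. Hence $\E[2^dW(F|\tau)1_{\cG}\mid F]\le W(F)$, and Markov's
inequality gives (b). Similarly
$\Pr[\cG\mid F]\le2^{-(1-\sqrt\lambda)u}W(F)$. The left side has mean at
least $1/2$, so it is at least $1/4$ with probability at least $1/3$.
This gives (c).
\end{proof}

For the other two lemmas we need some notation. For a bounded function
$g$ on formulas, and a clause $D$, let
\[
\Delta_g(G,D)=g(G)-g(G\wedge D).
\]
Let $\mu$ be the intensity measure of the clauses of $G\sim R(N,u,\rho)$,
and let $\nu=\partial\mu/\partial u$. Differentiating the Poisson
probabilities gives
\begin{equation}\label{eq:deriv}
-\rho\frac{\partial}{\partial\rho}\E g(G)=\E\int\Delta_g(G,D)\,d\mu(D),
\qquad
-\frac{\partial}{\partial u}\E g(G)=\E\int\Delta_g(G,D)\,d\nu(D).
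\end{equation}
The measure $\nu$ is $k\rho(2N+u)^{k-1}$ times the law of the clause
formed by $k-1$ independent symbols, chosen according to their weights,
restricted to clauses with at least two literals. We will always have
$\rho\le(N+u)^{1-k}$, so the factor $k\rho(2N+u)^{k-1}$ is at most $A$.
Below, $\ell$ is a uniformly random literal, $\E_\ell$ averages over
$\ell$ alone, and $\Delta=\Delta_\phi$.

If $Z(G)>Z_0$, fix a length $j$ that attains $Z(G)$, and let $\sigma$ be
a uniformly random consistent prefix of length $j$. Let $X(D)$ be the
probability that $\bar\sigma$ is not closed for $D$. If $Z(G)\le Z_0$,
put $X(D)=0$. A single clause can remove almost the whole tree, and the
next lemma bounds the contribution of such clauses.

\begin{lemma}\label{lem:cost}
Let $G$ be a formula on $N$ variables, let $N+u\le n$, and let
$p\in\{1,2\}$. If $D$ is formed from $k-1$ or $k$ independent weighted
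symbols, then
\[
\E_D\big[\Delta(G,D)^p\,1_{\{D\text{ has a literal}\}}\big]
\le3^p\,\E_DX(D)+\theta\,\E_\ell\Delta(G,\ell)^p .
\]
In particular,
$\int\Delta(G,D)^p\,d\nu\le A\,(3^p+\theta\,\E_\ell\Delta(G,\ell)^p)$.
\end{lemma}

\begin{proof}
If $Z(G)\le Z_0$ then $\Delta=0$, so suppose that $Z(G)>Z_0$. Call a
literal \emph{biased} if it is false in $\bar\sigma$ with probability at
least $3/4$, and call $\bot$ biased too. Suppose that $a$ of the first
$j$ variables have a biased literal. The value of such a variable has
entropy less than $5/6$ of a bit. By subadditivity of entropy,
$(1-\eps)n\le j-a/6$. So the biased symbols have total weight at most
\[
a+(N-j)+u\le a+(n-j)\le6\eps n .
\]
Since $2N\ge2j\ge n$, a random symbol is biased with probability at most
$6\eps$.

We have $Z(G\wedge D)\ge(1-X(D))Z(G)$. So if $X(D)\le0.9$, then
$\Delta(G,D)\le-\log(1-X(D))\le3X(D)$. Suppose instead that $X(D)>0.9$.
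Then with probability more than $0.9$, at most one position of $D$ is
non-false under $\bar\sigma$. Each unbiased position is therefore the
only non-false position with probability more than $0.15$, and so there
are at most $6$ unbiased positions. Also
$\Delta(G,D)\le\Delta(G,\ell')$ for each literal $\ell'$ of $D$, by
\eqref{eq:mono}. Sum over the position of $\ell'$. The other symbols are
independent of $\ell'$, and the probability that at most $6$ of them are
unbiased is at most $k^6(6\eps)^{k-8}$. So these clauses contribute at
most $\theta\,\E_\ell\Delta(G,\ell)^p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
We first bound the effect of a unit clause. Let $\rho=\rho_\alpha$ and
$I=\lceil3\log_2n\rceil$. For $0\le i\le I$, let $s_i$ be the supremum of
$\E\Delta(G,\ell)^2$ over $G\sim R(n-i,u,\rho)$ with $0\le u\le i$.
Clearly $s_I\le n^2$.

Take such a $G$ with $i<I$, and let $x$ be the variable of $\ell$. Then
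$G-x$ has the law $R(n-i-1,u,\rho)$. The formula $G|\ell$ is obtained
from $G-x$ by adding an independent Poisson family of shortened clauses.
In these, $\bar\ell$ acts as one more unit of weight on $\bot$. So
$G|\ell$ has the law $R(n-i-1,u+1,\rho)$, apart from clauses of length at
most $1$. These occur with probability $O(n^{2-k}\log^kn)$, and so
contribute $o(1)$ to $s_i$. When they are absent, \eqref{eq:mono} gives
\[
\Delta(G,\ell)\le\log2+V,\qquad V=\phi(G_u)-\phi(G_{u+1}),
\]
where $G_y\sim R(n-i-1,y,\rho)$ grows with $y\in[u,u+1]$ by Poisson
arrivals of intensity $\nu=\nu_y$.

Now $V$ is the sum of $\Delta(G_{y-},D)$ over the arrivals $(y,D)$. Its
compensator is $B=\int_u^{u+1}\!\int\Delta(G_y,D)\,d\nu_y\,dy$. By
Lemma~\ref{lem:cost},
\[
\E(V-B)^2=\E\int_u^{u+1}\!\!\int\Delta(G_y,D)^2\,d\nu_y\,dy
\le A(9+\theta s_{i+1}).
\]
By the Cauchy--Schwarz inequality, $\E B^2\le A^2(9+\theta s_{i+1})$.
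Hence $\E V^2\le4A^2(9+\theta s_{i+1})$, and
\[
s_i\le2(\log2)^2+8A^2(9+\theta s_{i+1})+o(1)\le80A^2+s_{i+1}/2 .
\]
Iterating gives $s_0\le160A^2+n^22^{-I}\le(13A)^2$.

Now let $G\sim R(n,0,\rho_\alpha)$, and let $D$ be a uniformly random
$k$-tuple of literals. By \eqref{eq:deriv}, Lemma~\ref{lem:cost}, and the
Poincar\'e inequality for Poisson variables,
\begin{equation}\label{eq:slope}
0\le-\frac{w'(\alpha)}n=\E\Delta(G,D)\le3\E X(D)+13A\theta,
\qquad
\Var\phi(G)\le\alpha n\,\E\Delta(G,D)^2\le10\alpha n .
\end{equation}
In particular $-w'(\alpha)\le4n$.

Suppose that $\alpha\ge2^{k-2}$. Call a partial assignment \emph{deep} if
it leaves fewer than $30n/k$ variables unassigned. There are at most
$2^ne^{\eta n}$ deep assignments, where $\eta\to0$ as $k\to\infty$. A
closed assignment falsifies no clause, and for a deep assignment this has
probability at most
\[
\exp\big(-\alpha n2^{-k}(1-30/k)^k\big)\le\exp(-e^{-31}n/4).
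\]
Since $e^{-31}/4>2\eps\log2$, the expected number of deep closed
assignments is at most $2^{(1-2\eps)n}$. Distinct prefixes of length $j$
have distinct closures. So the probability that $Z(G)>Z_0$ and
$\bar\sigma$ is deep is at most $2^{-\eps n}$. If instead $\bar\sigma$
leaves $yn/k$ variables unassigned, with $y\ge30$, then it fails to be
closed for $D$ with probability
\[
2^{-k}\big[(1-y/k)^k+2y(1-y/k)^{k-1}\big]
\le2^{-k}(1+2y)e^{-y/2}\le10^{-4}\,2^{-k}.
\]
Thus $\E X(D)\le10^{-4}2^{-k}+2^{-\eps n}$, and (a) follows from
\eqref{eq:slope}.

By \eqref{eq:slope}, $\phi(G)=w(\alpha)+o(n)$ w.h.p. This remains true
when we condition on all clauses being proper, which has probability
bounded away from $0$. If $m/n\to\alpha$, we can sandwich $F_{n,m}$
w.h.p.\ between two such conditioned formulas, with ratios as close to
$\alpha$ as we like. Since $\phi$ is monotone and $|w'|\le4n$, we get
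$\phi(F_{n,m})=w(\alpha)+o(n)$ w.h.p. Lemma~\ref{lem:descent}(c), with
$u=\lfloor(1-\eps/4)n\rfloor$, now shows that
$w(\alpha)\ge(1-\eps/2)n\log2-o(n)$. So w.h.p.\ $\phi$ is above its floor
and equals $\log Z$, both for $G$ and for $F_{n,m}$. This proves (b).

For (c), add clauses to $G$ to get $G'\sim R(n,0,\rho_{\alpha+\delta})$.
A prefix of length at least $n/2$ falsifies none of the new clauses with
probability at most $\exp(-4^{-k}\delta n)$. By Markov's inequality,
w.h.p.
\[
Z(G')\le\max\big\{2^{n/2},\,n^2\exp(-4^{-k}\delta n)\,Z(G)\big\}.
\]
We have just seen that $\log Z(G)$ and $\log Z(G')$ are concentrated
around $w(\alpha)$ and $w(\alpha+\delta)$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:residual}]
We define a Markov process whose state is the triple $(N,u,\rho)$. Write
$L=N+u$, and call $2^k\rho L^{k-1}$ the \emph{ratio} of the state. The
process will be run only while
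\begin{equation}\label{eq:range}
0.96n\le L\le n,\qquad 0\le u\le n/10,\qquad 2^k\rho L^{k-1}\le2^k .
\end{equation}

\smallskip
\emph{Jumps.} Draw $G\sim R(N,u,\rho)$, add a uniformly random unit
clause $\ell$, and propagate one variable at a time. Declare
\emph{failure} if a clause becomes false or more than $\sqrt n$ variables
are assigned. Otherwise let $S$ be the number of variables assigned, and
jump to $(N-S,u+S,\rho)$.

To analyze this, reveal the multiplicity of a tuple as soon as all but at
most one of its positions are false or $\bot$. Suppose that a step raises
the total weight of the false symbols from $y$ to $y+1\le L/2$. The
number of new unit clauses is Poisson, with mean at most
$\rho k^2(y+1)^{k-2}\cdot2N\le\lambda$. Their literals are independent
and uniform among the unassigned literals. So the total number of unit
clauses, and hence $S$, is dominated by the total size $S^*$ of a
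branching process with Poisson$(\lambda)$ offspring. This has an
exponential tail, with $\E S^*=1/(1-\lambda)$ and
$\E S^*(S^*-1)=O(\lambda)$.

A clause can become false in two ways. Two unit clauses may be
complementary, which has probability at most $\E S^*(S^*-1)/N$. Or a
newly revealed tuple may be entirely false, with the new false literal
occurring at least twice. This has probability at most
$\rho k^2(y+1)^{k-2}=O(\lambda/n)$ per step. So failure has probability
$O(\lambda/n)$.

On success, all revealed clauses are satisfied, and given the history the
unrevealed tuples form a copy of $R(N-S,u+S,\rho)$. Let $g$ be either
$\phi$ or the indicator of satisfiability, and write
$\bar g(N,u,\rho)=\E g(G)$. In both cases $g\ge0$, and $g$ is unchanged
when a unit clause is propagated. Therefore
\begin{equation}\label{eq:jump}
\E\big[\bar g(N-S,u+S,\rho)\,1_{\rm success}\big]
\le\E g(G\wedge\ell)=\bar g(N,u,\rho)-\E\Delta_g(G,\ell).
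\end{equation}

\smallskip
\emph{The process.} Let jumps occur at rate $1$ in continuous time $s$,
each with a fresh formula $G$, and kill the process on failure. Between
jumps, let $du/ds=-v$ and $d(\log\rho)/ds=r$, where $v$ and $r$ will be
chosen below. Jumps preserve $L$, so $dL/ds=-v$. Set $\bar g=0$ after
killing. By \eqref{eq:deriv} and \eqref{eq:jump}, the drift of $\bar g$
is at most the mean of
\begin{equation}\label{eq:drift}
v\int\Delta_g(G,D)\,d\nu-r\int\Delta_g(G,D)\,d\mu-\E_\ell\Delta_g(G,\ell).
\end{equation}
Because time is continuous, all three terms refer to the same ensemble,
and we can compare them formula by formula. Suppose that
\eqref{eq:drift} is always at most $K\ge0$, and that we stop by time
$s_*$. Then Dynkin's formula gives
\begin{equation}\label{eq:dynkin}
\E\,\bar g(\text{final state})\le\bar g(\text{initial state})+Ks_* .
\end{equation}

Let $g$ be the indicator of satisfiability. If $G$ is unsatisfiable, then
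\eqref{eq:drift} vanishes. Otherwise let $\beta L$ be the number of
literals that are false in every solution, and put $\gamma=u/L$ and
$z=\beta+\gamma$. Then $z\le1$ and $\gamma\le1/2$. A clause makes $G$
unsatisfiable exactly when all of its literals are among these $\beta L$
literals. Write $\kappa=\rho L^{k-1}\le1$, and
\[
H=\sum_{j\ge2}\binom kj\beta^j\gamma^{k-j},\qquad
J=\frac1k\frac{\partial H}{\partial\gamma}
=\sum_{j\ge2}\binom{k-1}j\beta^j\gamma^{k-1-j}.
\]
Then $\int\Delta_g\,d\mu=\kappa LH$ and $\int\Delta_g\,d\nu=\kappa kJ$,
while $\E_\ell\Delta_g=\beta L/(2N)\ge\beta/2$. So \eqref{eq:drift} is at
most
\begin{equation}\label{eq:poly}
\kappa\,(vkJ-rLH)-\beta/2 .
\end{equation}

\smallskip
\emph{Proof of (a).} Start from $(n-u_0,u_0,\rho_\alpha)$, where
$u_0=\lfloor tn\rfloor$, and take $v=2$ and $r=(2k+8)/L$. Then $L=n-2s$,
and the ratio of the state is $\alpha(n/L)^5$. Stop when $u=0$, when
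$u>n/10$, or at time $2u_0$, whichever comes first. Until then
$L\ge(1-4t)n$, and the ratio is at most
$\alpha(1-4t)^{-5}\le\alpha(1+25t)<\alpha_k$. So \eqref{eq:range} holds.

We claim that \eqref{eq:poly} is at most $0$. Pascal's rule gives
$H\ge zJ$, and so
\[
2kJ-(2k+8)H\le J\,\big(2k(1-z)-8z\big).
\]
If $z\le3/4$, then $J\le z^{k-1}-\gamma^{k-1}\le k\beta(3/4)^{k-2}$, and
the right side is at most $2k^2(3/4)^{k-2}\beta\le\beta/2$. If $z>3/4$,
then $\beta\ge1/4$. Putting $y=k(1-z)$, we have
$J\le z^{k-1}\le\frac43e^{-y}$, and the right side is at most
\[
\tfrac83\,e^{-y}\max\{y-3,0\}\le\tfrac83\,e^{-4}<\tfrac18\le\beta/2 .
\]
This proves the claim, so \eqref{eq:dynkin} holds with $K=0$.

The process is killed with probability $O(\lambda u_0/n)$. Since
$\E S^*<5/4$, w.h.p.\ the jumps up to time $2u_0$ add up to less than
$3u_0$, while the continuous motion removes $4u_0$ from $u$ in that time.
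So with probability $1-O(\lambda u_0/n)-o(1)$ the process stops with
$u=0$ and $N\ge n-4u_0$. Such a state is an ordinary random $k$-SAT
ensemble, on at least $0.96n$ variables, whose ratio is at most
$\alpha(1+25t)<\alpha_k$. By the threshold theorem $\bar g=1-o(1)$ there,
and (a) follows from \eqref{eq:dynkin}.

\smallskip
\emph{Proof of (b).} Let $\alpha'=(\alpha_k-\delta)e^{\delta/(2k)}$.
Since $\alpha_k-\delta>2k$, we have $\alpha_k<\alpha'<2^k$. Start from
$(n,0,\rho_{\alpha'})$, and take $v=0$ and $r=-1/(2kn)$. Stop at time
$\delta n$, or earlier if $u>n/10$. Here $L=n$ and
$H\le z^k-\gamma^k\le k\beta$, so \eqref{eq:poly} is again at most $0$.
The initial value of $\bar g$ is $o(1)$. With probability at least $1/2$
the process survives until time $\delta n$, and ends in a state
$(n-u,u,\rho_{\alpha_k-\delta})$ with $\delta n/2\le u\le2\delta n$. By
\eqref{eq:dynkin}, $\bar g=o(1)$ for at least one such $u$.

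\smallskip
\emph{Proof of (c).} Take $g=\phi$, $v=2$ and $r=0$. Start from
$(n-u_0,u_0,\rho_\alpha)$, where $u_0$ is the given integer, and stop as
in (a). By Lemma~\ref{lem:cost}, \eqref{eq:drift} is at most
\[
2A\big(3+\theta\,\E_\ell\Delta(G,\ell)\big)-\E_\ell\Delta(G,\ell)\le6A .
\]
As in (a), with probability $1-O(\lambda u_0/n)-o(1)$ the final state is
$(N,0,\rho_\alpha)$ with $N\ge n-4u_0$. This ensemble is obtained from
$R(n,0,\rho_\alpha)$ by deleting $n-N$ variables, so by \eqref{eq:mono}
we have $\bar g\ge w(\alpha)-4u_0\log2$ there. Since $w(\alpha)\le n$,
\eqref{eq:dynkin} gives
\[
\bar g(n-u_0,u_0,\rho_\alpha)
\ge w(\alpha)-4u_0\log2-O(\lambda u_0)-12Au_0-o(n)
\ge w(\alpha)-13Au_0-o(n).\qedhere
\]
\end{proof}

\end{document}
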